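\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\Co{{\mathcal C}}
\newcommand\Or{{\mathcal O}}
\newcommand\R{{\mathbb R}}
\newcommand\To{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ve{\varepsilon}

\begin{document}

\title{A short proof of polynomial mixing for intermittent symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of polynomial decay of correlations
for the area preserving maps of the two torus with a neutral fixed point
studied by Liverani and Martens. We split Lebesgue measure into pieces under
which past and future are essentially independent, and deduce the bound
$n^{-3}(\ln n)^4$ by induction on $n$.
\end{abstract}

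\maketitle

\section{Introduction}
\label{sec:intro}

Chaotic orbits of a Hamiltonian system may linger for a long time near
regions of regular motion. This is the usual explanation for slow relaxation
and anomalous transport, see \cite{Za}. The mechanism is well understood for
interval maps with a neutral fixed point \cite{LSV,Yo,Sa,Go}. Area preserving
examples are harder: near the fixed point expansion and contraction both
degenerate, and so does the angle between their directions.

A basic example is the family \eqref{eq:map} below, a member of which was
studied numerically in \cite{AP}. Liverani and Martens \cite{LM} proved that
its correlations are $\Or(n^{-2}(\ln n)^4)$. They construct the invariant
manifolds of the fixed point, follow nearby orbits by means of an approximate
Hamiltonian, obtain sharp invariant cones, and show that the invariant
distributions are $\Co^1$ away from the fixed point. They then compare the map
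with a random perturbation. Eslami and Liverani \cite{EL} improved the bound
to $\Or(n^{-3}(\ln n)^4)$ and showed that the exponent $3$ is optimal in
general. Their proof starts from the estimates of \cite{LM}, adds a Markov
partition and a fine analysis of return times, and concludes with the general
theory of \cite{BMT}. These are the only two proofs known to us.

Here we prove the bound $\Or(n^{-3}(\ln n)^4)$, and hence the main theorem of
\cite{LM}, directly. The rate is that of \cite{EL}; the contribution is the
proof. It needs no invariant manifolds, approximate Hamiltonian, Markov
partition, tower or renewal theorem, and it does not assume that the map is
mixing. No result from the literature is used.

The first coordinate of an orbit solves a second order difference equation
that obeys a maximum principle. An orbit segment is therefore determined by
its two end values, and fixing either of them gives a foliation of the plane
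by smooth graphs. We use these two foliations in place of the invariant ones.
In a vertical strip that avoids the fixed point, each leaf of one meets each
leaf of the other with bounded distortion, so Lebesgue measure dominates a
product measure there. Each time an orbit is in the strip we remove a small
multiple of this product measure. Little mass survives, since few orbits stay
out of the strip for long. Up to a time shift, all the removed pieces have the
same future, namely that of a fixed cutoff function $\chi$. As the strip is
wide, $\chi$ is close to $1$ in $L^1$, and this yields a contracting
inequality for the correlations of $\chi$.

Several of these ideas have a history. Removing a fixed measure at each return
is the splitting technique for Markov chains \cite{AN,Nu}. In dynamics it
underlies the coupling method \cite{Yo,BL}. The versions closest to ours are
\cite{KKM,Ko}, where densities are decomposed into pieces that are mapped onto
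one reference measure. Finite time foliations were used for coupling in
\cite{St}. That few returns force a long excursion is exploited in
\cite{Ma,CZ}. Comparison arguments for orbits of twist maps are classical
\cite{Ba}, and one appears in \cite[Section 3]{LM}. Our Lemmata \ref{lem:sum}
and \ref{lem:reg} are weak, finite time substitutes for the expansion and
regularity estimates of \cite{LM}.

Section \ref{sec:results} states the result and fixes the notation. Section
\ref{sec:trap} bounds the time spent near the fixed point, and section
\ref{sec:contr} contains the contraction estimates. These give the regularity
of the finite time foliations in section \ref{sec:reg} and their product
structure in section \ref{sec:prod}. Lebesgue measure is decomposed in section
\ref{sec:regen}, and the proof is completed in section \ref{sec:decay}.

\section{The maps and the result}
\label{sec:results}

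Let $\To=\R/\Z$ and $h\in\Co^\infty(\To,\To)$. Consider the map of $\To^2$
\begin{equation}\label{eq:map}
T(x,y)=(x+h(x)+y,\;h(x)+y)\mod 1
\end{equation}
under the hypotheses of \cite{LM}:
\[
h(0)=h'(0)=0,\qquad h'(x)>0\ \text{ for }x\neq0,\qquad h'''(0)>0,\qquad
h(-x)=-h(x).
\]
An example is $h(x)=x-\frac1{2\pi}\sin2\pi x$. The map preserves Lebesgue
measure $m$. Integrals are over $\To^2$ with respect to $m$ unless otherwise
indicated.

\begin{rem}
The letters $C$ and $c$ stand for positive constants that depend only on $T$
and may change from line to line. The same goes for the constants implicit in
$\Or(\cdot)$.
\end{rem}

\begin{thm}\label{thm:main}
For all $f,g\in\Co^1(\To^2,\R)$ with $\int f=0$, and all $n\geq2$,
\[
\left|\int f\,g\circ T^n\right|\leq
C\|f\|_{\Co^1}\|g\|_{\Co^1}\,n^{-3}(\ln n)^4 .
\]
\end{thm}

The main theorem of \cite{LM} is this statement with $n^{-2}$ in place of
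$n^{-3}$.

\subsection{Orbits as sequences}
Lift $h$ to an odd increasing function on $\R$, and $T$ to $\R^2$. Then
$h(x+1)=h(x)+h(1)$, where $h(1)$ is a positive integer. Write $\|x\|$ for the
distance from $x$ to $\Z$. The hypotheses give
\begin{equation}\label{eq:h}
c\|x\|^2\leq h'(x)\leq C\|x\|^2,\qquad |h''(x)|\leq C\sqrt{h'(x)} .
\end{equation}
For $z\in\R^2$ let $x_i=x_i(z)$ be the first coordinate of $T^iz$. Then
$T^iz=(x_i,x_i-x_{i-1})$ and
\begin{equation}\label{eq:orbit}
\Delta x_i:=x_{i+1}-2x_i+x_{i-1}=h(x_i).
\end{equation}
We call the solutions of \eqref{eq:orbit} \emph{orbits}. The equation is
invariant under $i\mapsto-i$ and under $x\mapsto-x$. An integer translation of
$z$ changes each $x_i$ by an integer that does not depend on $z$.

The number
\[
c_0:=\tfrac14\min\Big\{1,\ \min_{1/4\leq x_0\leq3/4}\big(h'(x_1)+h'(x_2)\big)\Big\}
\]
is positive, because $x_1,x_2\in\Z$ implies $x_0\in\Z$. Fix
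$\delta\in(0,\frac1{300})$ so small that $4h(2\delta)\leq c_0$ and that, on
$[0,2\delta]$, $h'$ is increasing and $h(x)\leq x$. Fix a smooth
$\chi:\To\to[0,1]$ with
\[
\chi(x)=0\ \text{ if }\|x\|\leq\delta,\qquad
\chi(x)=1\ \text{ if }\|x\|\geq2\delta .
\]
We also regard $\chi$ as a function on $\To^2$ that does not depend on $y$. We
say that the time $i$ is a \emph{visit} of an orbit if $\|x_i\|\geq\delta$.

Suppose that $\|x_i\|<r\leq2\delta$ for all $i$ in some interval. Then the lift
can be chosen so that $|x_i|<r$ on the whole interval. Indeed, an integer
translation achieves this at two consecutive times, and the property
propagates because \eqref{eq:orbit} bounds the adjacent terms by
$4r<\frac12$.

\section{Time spent near the fixed point}
\label{sec:trap}

The following estimate is the source of the exponent $3$.

\begin{lem}\label{lem:trap}
For each interval $I$ of $k\geq1$ integers and each $\ve\in(0,1]$,
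\[
\int\exp\Big(-\ve\sum_{i\in I}\chi(x_i)\Big)\leq C\ve^{-4}k^{-3}.
\]
\end{lem}

\begin{proof}
Suppose first that $\|x_i\|<2\delta$ for $|i|\leq2L$, where $L\geq1$, and lift
so that $r_i:=|x_i|<2\delta$ at these times. Then
$\Delta r_i\geq|h(x_i)|\geq cr_i^3$. Fix $|i|\leq L$ with $r_i>0$. By
convexity, $r$ is nondecreasing from $i$ onwards in at least one direction of
time. After $j$ steps in that direction it is at least $r_i+cr_i^3j(j-1)/2$.
So $r$ doubles within $C/r_i$ steps, doubles again within a further $C/(2r_i)$
steps, and so on. It cannot stay below $2\delta$ for more than $2C/r_i$ steps.
Hence $|x_i|\leq C/L$ for $|i|\leq L$.

The increments $y_i=x_i-x_{i-1}$ then satisfy
$|y_{i+1}-y_i|=|h(x_i)|\leq CL^{-3}$ for $|i|\leq L$, and
$|y_1+\dots+y_L|\leq C/L$. Thus $|y_0|\leq CL^{-2}$, and $(x_0,y_0)$ lies in a
rectangle of area $CL^{-3}$. By the invariance of $m$, the points with
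$\|x_i\|<2\delta$ throughout a given interval of $\ell$ times have measure at
most $C\ell^{-3}$.

Let $N$ be the number of $i\in I$ with $\|x_i\|\geq2\delta$, so that
$N\leq\sum_{i\in I}\chi(x_i)$. For $j\leq k$, choose $j$ disjoint subintervals
of $I$ of length $\lfloor k/j\rfloor$. If $N<j$, one of them contains no such
time. Hence $m(N<j)\leq Cj^4k^{-3}$, a bound which is trivial for $j>k$.
Finally,
\[
\int e^{-\ve N}=\sum_{j\geq1}\big(e^{-\ve(j-1)}-e^{-\ve j}\big)\,m(N<j)
\leq C\ve k^{-3}\sum_{j\geq1}j^4e^{-\ve j}\leq C\ve^{-4}k^{-3}.\qedhere
\]
\end{proof}

\section{A priori contraction bounds}
\label{sec:contr}

\subsection{Pairs of orbits}
Consider a linear equation $\Delta d_i=V_id_i$ with $V_i\geq0$. If
$d_0=0<d_1$, the identity $d_{i+1}=(1+V_i)d_i+(d_i-d_{i-1})$ shows by induction
that
\begin{equation}\label{eq:mono}
(d_i)_{i\geq0}\text{ is increasing and convex, and }\
d_{i+1}\geq(1+V_i)d_i\ \text{ for }i\geq1 .
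\end{equation}
The same holds with time shifted or reversed. In particular there is a maximum
principle: a solution that is nonnegative at both ends of an interval is
nonnegative inside, being a combination of two solutions that vanish at one
end each.

The difference of two orbits $x,x'$ solves such an equation, with $V_i$ the
mean of $h'$ between $x_i$ and $x_i'$. So does a derivative of an orbit with
respect to its initial point, with $V_i=h'(x_i)$. The mean of $h'$ over an
interval with an endpoint in $\{\|x\|\geq\delta\}$ is bounded below. This
follows from compactness if the length is at most $1$, and from $h(1)\geq1$
otherwise. Hence there is $\theta\in(0,1)$ such that, in both cases,
$1+V_i\geq\theta^{-1}$ whenever $i$ is a visit of an orbit involved.

\begin{lem}\label{lem:pair}
The following statements hold, also with time shifted or reversed.
\begin{enumerate}[(a)]
\item For $t\geq1$ the map $z\mapsto(x_0,x_t)$ is a diffeomorphism of $\R^2$.
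\item If $x,x'$ are orbits with $x_0=x_0'$, then
\[
|x_s-x_s'|\leq\theta^N|x_t-x_t'|\qquad\text{for }0<s\leq t,
\]
where $N$ counts the times in $[s,t)$ that are visits of $x$ or of $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $\eta_i:=\partial_yx_i$ has $\eta_0=0$ and $\eta_1=1$. By
\eqref{eq:mono}, $\eta_t\geq t$, which gives (a). For (b) apply
\eqref{eq:mono} to $\pm(x-x')$.
\end{proof}

\subsection{The linearized equation}
Fix $q\geq3$. Besides $\eta$, we need the solution $\xi$ of
\[
\Delta\xi_i=h'(x_i)\xi_i,\qquad \xi_0=1,\quad\xi_q=0 .
\]
Thus $\xi_i$ is the derivative of $x_i$ with respect to $x_0$ when $x_q$ is
held fixed. It is a smooth function of $z\in\To^2$. By \eqref{eq:mono}, $\xi$
is decreasing and convex on $[0,q]$, and $\xi_i\leq\theta\xi_{i-1}$ at each
visit $0<i<q$.

The Wronskian $\xi_i\eta_{i+1}-\xi_{i+1}\eta_i$ is constant, equal to $1$. For
$0<i<q$ the convexity of $\eta$ gives
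$1\geq\xi_i(\eta_{i+1}-\eta_i)\geq\xi_i\eta_i/i$. Hence
\begin{equation}\label{eq:green}
\xi_i\eta_i\leq i\qquad(0\leq i\leq q).
\end{equation}
Moreover,
\begin{equation}\label{eq:c0}
1-\xi_1\geq c_0\qquad\text{if }\tfrac14\leq x_0\leq\tfrac34 .
\end{equation}
Indeed, if $\xi_1>\frac34$ then $\xi_2>\frac12$ by convexity, and
$1-\xi_1=h'(x_1)\xi_1+h'(x_2)\xi_2+(\xi_2-\xi_3)\geq c_0$.

The next lemma is all we need to know about contraction near the fixed point.
We prove it by comparing $\xi$ with the velocity of an orbit, whose sum
telescopes.

\begin{lem}\label{lem:sum}
If $\|x_0\|\geq\delta$, then $\sum_{i=0}^q\xi_i\leq C$.
\end{lem}

\begin{proof}
Since $\xi$ drops by a factor $\theta$ at each visit, it suffices to bound the
sum from one visit up to the next by $C$ times its first term. After shifting
time and normalizing, we must show that $\sum_{i=0}^\ell\xi_i\leq C$ if
$\ell<q$, the time $0$ is a visit, and $1,\dots,\ell$ are not. Lift so that
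$|x_i|<\delta$ for $1\leq i\leq\ell$. By symmetry assume $x_0\geq\delta$. Let
$k\leq\ell$ be the largest index such that $x_0,\dots,x_k>0$.

Suppose $k\geq1$. Let $\bar x$ be the orbit with $\bar x_0=\delta$ and
$\bar x_k=0$, and put $v_i=\bar x_i-\bar x_{i+1}$. Comparison with the zero
orbit shows that $\bar x$ is decreasing on $[0,k]$, and $h(0)=0$ gives
$v_k=v_{k-1}$. Thus $v_0,\dots,v_k$ are positive, with sum at most $2\delta$.
Also $v_0=v_1+h(\bar x_1)\geq h(\delta-v_0)$, so $v_0\geq c$.

By the maximum principle $\bar x_i\leq x_i$ on $[0,k]$. As $h'$ is increasing
on $[0,\delta]$,
\[
\Delta v_i=h(\bar x_i)-h(\bar x_{i+1})\leq h'(x_i)v_i\qquad(0<i<k).
\]
Therefore $W_i:=\xi_{i+1}v_i-\xi_iv_{i+1}$ satisfies
$W_i-W_{i-1}=v_i\Delta\xi_i-\xi_i\Delta v_i\geq0$ for $0<i<k$. Since
$W_{k-1}=(\xi_k-\xi_{k-1})v_k\leq0$, all of $W_0,\dots,W_{k-1}$ are
nonpositive. That is, $\xi_i/v_i$ is nonincreasing on $[0,k]$, and so
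$\xi_i\leq Cv_i$. In particular,
\begin{equation}\label{eq:half}
\sum_{i=0}^k\xi_i\leq C,\qquad \xi_k\leq Cv_k=C\bar x_{k-1}\leq Cx_{k-1}.
\end{equation}
The first bound is trivial when $k=0$.

It remains to treat the times $k<i\leq\ell$, if there are any. In that case
$\sigma:=x_k-x_{k+1}\geq x_k$. We claim that $\xi_k\leq C\sigma$. For $k=0$
this holds because $\sigma\geq\delta$. For $k\geq1$ it follows from
\eqref{eq:half} and $x_{k-1}=x_k+\sigma+h(x_k)\leq3\sigma$. From time $k+1$ on
the orbit lies in $\{x\leq0\}$, where $h\leq0$, so it moves to the left by at
least $\sigma$ at each step. Hence $(\ell-k-1)\sigma\leq\delta$, and
\[
\sum_{i=k+1}^\ell\xi_i\leq(\ell-k)\xi_k\leq\xi_k+\delta\xi_k/\sigma\leq C.
\qedhere
\]
\end{proof}

\section{Regularity of the slopes}
\label{sec:reg}

The function $\xi_1$ determines the slope of the level curves of $x_q$. We need
a uniform bound on its vertical derivative. For the other derivatives any
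polynomial bound in $q$ will do.

\begin{lem}\label{lem:reg}
We have $|\nabla\xi_1|+|\nabla\partial_y\xi_1|\leq Cq^5$ on $\To^2$. If
$\|x_0\|\geq\delta$, then $|\partial_y\xi_1|\leq C$.
\end{lem}

\begin{proof}
Since $\partial_yx_j=\eta_j$ and
$\partial_xx_j=\xi_j+(1+h'(x_0)-\xi_1)\eta_j$, we have
$|\nabla x_j|\leq C\eta_j$ for $1\leq j\leq q$. Differentiate the equations for
$\xi$ and $\eta$, and note that $\nabla\xi$ vanishes at $0$ and $q$, while
$\nabla\eta$ vanishes at $0$ and $1$. Variation of constants gives
\[
\nabla\xi_i=-\sum_{j=1}^{q-1}\eta_{\min(i,j)}\,\xi_{\max(i,j)}\,
h''(x_j)\xi_j\nabla x_j,\qquad
\nabla\eta_i=\sum_{j=1}^{i-1}(\eta_i\xi_j-\xi_i\eta_j)\,h''(x_j)\eta_j\nabla x_j .
\]
By \eqref{eq:green} and the monotonicity of $\xi$ and $\eta$, it follows that
$|\nabla\xi_i|\leq Cq^3$ and $|\nabla\eta_i|\leq Cq^2\eta_i^2$. The first
formula also contains
\begin{equation}\label{eq:dy}
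\partial_y\xi_1=-\sum_{j=1}^{q-1}h''(x_j)\xi_j^2\eta_j .
\end{equation}
The gradient of the $j$th term is at most
$C(\xi_j^2\eta_j^2+\xi_j\eta_j|\nabla\xi_j|+\xi_j^2|\nabla\eta_j|)\leq Cq^4$.
This proves the first assertion.

For the second, \eqref{eq:green} and \eqref{eq:h} bound the $j$th term of
\eqref{eq:dy} in absolute value by
\[
j|h''(x_j)|\xi_j\leq C\big(1+j^2h'(x_j)\big)\xi_j=C(\xi_j+j^2\Delta\xi_j).
\]
Summation by parts gives
$\sum_{j=1}^{q-1}j^2\Delta\xi_j=1-q^2\xi_{q-1}+2\sum_{j=1}^{q-1}\xi_j$, and
Lemma \ref{lem:sum} concludes the proof.
\end{proof}

\section{Product structure}
\label{sec:prod}

Fix $p,q\geq3$. Call the level sets of $x_{-p}$ \emph{unstable leaves} and
those of $x_q$ \emph{stable leaves}. By Lemma \ref{lem:pair}(a), each leaf is a
smooth graph over the whole $x$ axis. Since $x_{-1}=x-y$ and $x_1=x+y+h(x)$,
the slopes of the unstable and stable leaves are, respectively,
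\[
\alpha=1-\tilde\xi_1\in[0,1],\qquad
\beta=\xi_1-1-h'(x)\in[-C,-h'(x)].
\]
Here $\tilde\xi_1$ is $\xi_1$ computed with $p$ in place of $q$ and for the
reversed orbit, that is, at the point $(x,-y-h(x))$. Thus Lemma \ref{lem:reg}
applies to both slopes.

Let $U(z)$ and $S(z)$ be the heights at which the unstable and the stable leaf
through $z$ cross the line $x=\frac12$. Vertical integer translations permute
the leaves. So, on the strip $\Sigma:=[\delta,1-\delta]\times\To$, we obtain a
smooth map $\Psi=(U,S):\Sigma\to\To^2$. The next lemma provides a density,
comparable to $\chi$, under which $U$ and $S$ are independent and $S$ is
distributed as under $\chi$.

\begin{lem}\label{lem:prod}
There is a smooth function $\phi$ on $\To^2$, with $c\chi\leq\phi\leq C\chi$
and $|\nabla\phi|\leq C(p+q)^5$, such that for all bounded measurable
$A,B:\To\to\R$
\begin{equation}\label{eq:prod}
\int\phi\,A(U)B(S)=\int_\To A(u)\,du\ \int\chi\,B(S).
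\end{equation}
\end{lem}

\begin{proof}
The leaves solve $dy/dx=\alpha$ and $dy/dx=\beta$. Hence
\[
\partial_yU=\exp\int_x^{1/2}\partial_y\alpha,\quad
\partial_xU=-\alpha\,\partial_yU,\qquad
\partial_yS=\exp\int_x^{1/2}\partial_y\beta,\quad
\partial_xS=-\beta\,\partial_yS,
\]
where each integral is taken in the variable $x$ along the corresponding leaf.
The same formulas hold with $\frac12$ replaced by any abscissa in
$[\delta,1-\delta]$. By Lemma \ref{lem:reg}, on $\Sigma$ the functions
$\partial_yU$ and $\partial_yS$ lie in $[c,C]$ and have gradients at most
$C(p+q)^5$. Also $\alpha-\beta\geq h'(x)\geq c$ on $\Sigma$. So the Jacobian
$J=|\det D\Psi|=(\alpha-\beta)\,\partial_yU\,\partial_yS$ satisfies
\begin{equation}\label{eq:jac}
c\leq J\leq C,\qquad|\nabla J|\leq C(p+q)^5,\qquad
\|D\Psi\|+\|(D\Psi)^{-1}\|\leq C .
\end{equation}

Next we count preimages. Along an unstable leaf $U$ is constant, while
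$dS/dx=(\alpha-\beta)\partial_yS\in[c,C]$. Hence each point of $\To^2$ has at
most $C$ preimages in $\Sigma$. Moreover, in the plane,
\[
S-U=\int_{1/2}^x\alpha-\int_{1/2}^x\beta ,
\]
with the integrals again taken along the respective leaves. We have
$\alpha\geq0$ and $-\beta\geq h'$, and by \eqref{eq:c0} also
$-\beta\geq h'+c_0$ for $x\in[\frac14,\frac34]$. So, as $x$ runs from
$2\delta$ to $1-2\delta$ along an unstable leaf, $S$ increases by at least
\[
h(1-2\delta)-h(2\delta)+\tfrac12c_0=h(1)-2h(2\delta)+\tfrac12c_0\geq1 .
\]
Consequently each point of $\To^2$ has a preimage at which $\chi=1$.

The image of the measure $\chi m$ under $\Psi$ has the density
\[
K(u,s)=\sum_{z\in\Psi^{-1}(u,s)}\frac{\chi(z)}{J(z)} .
\]
This function is smooth, since $\chi$ vanishes to all orders on
$\partial\Sigma$. By \eqref{eq:jac} and the count above, $c\leq K\leq C$ and
$|\nabla K|\leq C(p+q)^5$. Put $\bar K(s)=\int_\To K(u,s)\,du$ and
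\[
\phi=\chi\,\frac{\bar K(S)}{K(U,S)}\ \text{ on }\Sigma,\qquad
\phi=0\ \text{ elsewhere}.
\]
The bounds on $\phi$ follow, and both sides of \eqref{eq:prod} equal
$\int_\To A\,du\int_\To B\bar K\,ds$.
\end{proof}

\section{Regeneration}
\label{sec:regen}

Fix $n\geq1/\delta$ and let $I=\{t_0,\dots,t_1\}$ be the set of integers in
$[\frac n3,\frac{2n}3]$. For $t\in I$ let $U_t,S_t,\phi_t$ be the objects of
section \ref{sec:prod} for $p=t$ and $q=n-t$. Given $z$ with orbit $x$, let
$P_tz$ and $Q_tz$ be the initial points of the orbits $x'$ and $x''$ determined
by
\[
x_0'=x_0,\qquad x_n''=x_n,\qquad x_t'=x_t''=\lfloor x_t\rfloor+\tfrac12 .
\]
The maps $P_t,Q_t$ commute with integer translations, so they are defined on
$\To^2$. When $T^tz\in\Sigma$ we have
\begin{equation}\label{eq:PQ}
T^tP_tz=\big(\tfrac12,U_t(T^tz)\big),\qquad
T^tQ_tz=\big(\tfrac12,S_t(T^tz)\big).
\end{equation}

Let $\ve=\ve_0/\ln n$, with $\ve_0\in(0,1)$ to be chosen. Define functions on
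$\To^2$ by
\begin{equation}\label{eq:R}
R_{t_0}=1,\qquad w_t=\ve\,(R_t\circ P_t)\,(\phi_t\circ T^t),\qquad
R_{t+1}=R_t-w_t\qquad(t\in I).
\end{equation}
Thus $w_t$ is the density removed at time $t$, and $R_t$ is what remains
before that time. The factor $R_t\circ P_t$ depends only on the unstable leaf
of $T^tz$ in $\Sigma$, so it does not spoil the independence in Lemma
\ref{lem:prod}.

\begin{lem}\label{lem:regen}
If $\ve_0$ is small enough, depending only on $T$, then
\[
w_t\geq0,\qquad\sum_{t\in I}w_t\leq1,\qquad
\int\Big(1-\sum_{t\in I}w_t\Big)\leq Cn^{-3}(\ln n)^4 .
\]
\end{lem}

\begin{proof}
We show by induction on $t\in I$ that, for $z,z'\in\R^2$ with orbits $x,x'$,
\begin{equation}\label{eq:ind}
0<R_t(z)\leq2R_t(z')\qquad\text{whenever }x_0=x_0'\text{ and }|x_t-x_t'|\leq1 .
\end{equation}
Until $\ve_0$ is chosen, the constants do not depend on it. If \eqref{eq:ind}
holds at time $i$, then $\frac12R_i\leq R_i\circ P_i\leq2R_i$. For small
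$\ve_0$ this gives
\begin{equation}\label{eq:step}
c\ve\chi(x_i)R_i\leq w_i\leq C\ve\chi(x_i)R_i,\qquad
e^{-C\ve\chi(x_i)}R_i\leq R_{i+1}\leq e^{-c\ve\chi(x_i)}R_i .
\end{equation}

The case $t=t_0$ is trivial. Assume \eqref{eq:ind} at all times before $t$, so
that $R_t>0$, and take $z,z'$ as in \eqref{eq:ind}. Put
$M_i=\max\{R_i(z),R_i(z')\}$. Let $i_1>i_2>\cdots$ be the times in $[t_0,t)$
that are visits of $x$ or of $x'$. At the other times $w_i(z)=w_i(z')=0$. For
$i=i_j$, Lemma \ref{lem:pair}(b) and \eqref{eq:step} give
\[
|x_{i-1}-x_{i-1}'|\leq|x_i-x_i'|\leq\theta^j,\qquad M_i\leq e^{C\ve j}M_t .
\]
We claim that
\[
|w_i(z)-w_i(z')|\leq C\ve M_i\min\{1,n^5\theta^j\}.
\]
If $n^5\theta^j\geq1$, this follows from \eqref{eq:step}. Otherwise
$|x_i-x_i'|<\delta$. As $i$ is a visit, $x_i$ and $x_i'$ then have the same
integer part, so $P_iz=P_iz'$. The claim now follows from
$R_i(P_iz)\leq2M_i$ and $|\nabla\phi_i|\leq Cn^5$.

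Sum over $j$, using
$\min\{1,n^5\theta^j\}\leq(n^5\theta^j)^{1/\ln n}=e^5\theta^{j/\ln n}$. For
small $\ve_0$ we obtain
\[
|R_t(z)-R_t(z')|\leq\frac{C\ve_0}{\ln n}\,M_t
\sum_{j\geq1}\big(e^{C\ve_0}\theta\big)^{j/\ln n}
\leq C\ve_0M_t\leq\tfrac12M_t .
\]
This proves \eqref{eq:ind}, and we now fix $\ve_0$.

Thus \eqref{eq:step} holds for all $i\in I$. Hence $w_i\geq0$ and
\[
0<1-\sum_{t\in I}w_t=R_{t_1+1}\leq\exp\Big(-c\ve\sum_{t\in I}\chi(x_t)\Big).
\]
Lemma \ref{lem:trap} gives the bound on the integral.
\end{proof}

\section{Decay of correlations}
\label{sec:decay}

Put $\rho_n=n^{-3}(\ln n)^4$. We first bound any correlation by the
correlations of $\chi$ at earlier times.

\begin{lem}\label{lem:key}
For all $f,g\in\Co^1(\To^2,\R)$ and $n\geq1/\delta$,
\[
\left|\int f\,g\circ T^n\right|\leq
\frac{\int|f|}{\int\chi}\ \max_{n/3\leq j\leq2n/3}
\left|\int\chi\,g\circ T^j\right|+C\|f\|_{\Co^1}\|g\|_{\Co^1}\,\rho_n .
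\]
\end{lem}

\begin{proof}
Assume that both norms are at most $1$, and write $G=g\circ T^n$. Let $N_-$ and
$N_+$ be the numbers of visits in $(0,t_0)$ and in $(t_1,n)$, and put
$E=\theta^{N_-}+\theta^{N_+}$. By Lemma \ref{lem:trap}, $\int E\leq Cn^{-3}$.

Let $t\in I$. The orbits of $z$ and $P_tz$ agree at time $0$ and differ by at
most $\frac12$ at time $t$. By Lemma \ref{lem:pair}(b) they differ by at most
$\theta^{N_-}$ at time $1$, so $|z-P_tz|\leq\theta^{N_-}$. Reversing time gives
$|T^nz-T^nQ_tz|\leq\theta^{N_+}$. Hence
\begin{equation}\label{eq:E}
|f-f\circ P_t|+|G-G\circ Q_t|\leq CE\qquad(t\in I).
\end{equation}
Together with Lemma \ref{lem:regen}, this yields
\[
\int fG=\sum_{t\in I}\int w_t\,(f\circ P_t)(G\circ Q_t)+\Or(\rho_n).
\]
Define
\[
A_t(u)=\ve\,(R_tf)\big(T^{-t}(\tfrac12,u)\big),\qquad
B_t(s)=G\big(T^{-t}(\tfrac12,s)\big),\qquad a_t=\int_\To A_t(u)\,du .
\]
By \eqref{eq:PQ} and \eqref{eq:R}, the $t$th integrand is
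$[\phi_tA_t(U_t)B_t(S_t)]\circ T^t$. By \eqref{eq:prod}, the invariance of $m$
and \eqref{eq:E}, its integral equals
\[
a_t\int(\chi\circ T^t)(G\circ Q_t)
=a_t\left(\int\chi\,g\circ T^{n-t}+\Or(n^{-3})\right).
\]
Finally, \eqref{eq:prod} with $A=|A_t|$ and $B=1$ gives
\[
\sum_{t\in I}|a_t|\int\chi\leq\sum_{t\in I}\int w_t\,|f\circ P_t|
\leq\int|f|+Cn^{-3}.
\]
Since $n-t\in[\frac n3,\frac{2n}3]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\int f=0$, subtracting a constant from $g$ does not change the correlation.
So we may assume $\int g=0$ and $\|g\|_{\Co^1}\leq1$. Then
\[
\gamma_n:=\left|\int\chi\,g\circ T^n\right|
=\left|\int(1-\chi)\,g\circ T^n\right| .
\]
Apply Lemma \ref{lem:key} to the function $1-\chi$. Since
$\int(1-\chi)\leq4\delta\leq\frac1{75}$, there is a constant $C_1$ such that
\[
\gamma_n\leq\frac1{74}\max_{n/3\leq j\leq2n/3}\gamma_j+C_1\rho_n
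\qquad(n\geq1/\delta).
\]
For $j$ in this range $\rho_j\leq27\rho_n$, and $\frac{27}{74}<\frac12$. Choose
$C_2\geq2C_1$ so large that $C_2\rho_n\geq1$ for $2\leq n<1/\delta$. By
induction, $\gamma_n\leq C_2\rho_n$ for all $n\geq2$. Lemma \ref{lem:key},
applied now to $f$, proves the theorem for $n\geq1/\delta$. The remaining
values of $n$ are absorbed in the constant.
\end{proof}

\begin{rem}
The regularity of $f$ and $g$ enters only in \eqref{eq:E}. Replacing $\theta$
by $\theta^\kappa$ in the definition of $E$ extends the theorem to H\"older
observables of any exponent $\kappa>0$, with a constant depending on $\kappa$.
The logarithm comes only from the factor $(p+q)^5$ in Lemma \ref{lem:prod}. A
H\"older bound on $\phi$, uniform in $p$ and $q$, would allow a constant $\ve$
in \eqref{eq:R} and give the rate $n^{-3}$. We have not proved such a bound.
The regularity of the invariant distributions established in \cite{LM}, the
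lower bounds of \cite{LM,EL}, and the finer estimate for zero average
observables stated in \cite{EL} are neither used nor recovered here.
\end{rem}

\begin{thebibliography}{BMT}

\bibitem[AP]{AP} R. Artuso, A. Prampolini, \emph{Correlation decay for an
intermittent area-preserving map}, Phys. Lett. A \textbf{246} (1998), 407--411.

\bibitem[AN]{AN} K. B. Athreya, P. Ney, \emph{A new approach to the limit
theory of recurrent Markov chains}, Trans. Amer. Math. Soc. \textbf{245}
(1978), 493--501.

\bibitem[Ba]{Ba} V. Bangert, \emph{Mather sets for twist maps and geodesics on
tori}, Dynamics Reported \textbf{1} (1988), 1--56.

\bibitem[BL]{BL} X. Bressaud, C. Liverani, \emph{Anosov diffeomorphisms and
coupling}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 129--152.

\bibitem[BMT]{BMT} H. Bruin, I. Melbourne, D. Terhesiu, \emph{Sharp polynomial
bounds on decay of correlations for multidimensional nonuniformly hyperbolic
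systems and billiards}, Ann. H. Lebesgue \textbf{4} (2021), 407--451.

\bibitem[CZ]{CZ} N. Chernov, H.-K. Zhang, \emph{Billiards with polynomial
mixing rates}, Nonlinearity \textbf{18} (2005), 1527--1553.

\bibitem[EL]{EL} P. Eslami, C. Liverani, \emph{Mixing rates for symplectic
almost Anosov maps}, arXiv:2003.07551.

\bibitem[Go]{Go} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay
of correlations}, Israel J. Math. \textbf{139} (2004), 29--65.

\bibitem[Ko]{Ko} A. Korepanov, \emph{Equidistribution for nonuniformly
expanding dynamical systems, and application to the almost sure invariance
principle}, arXiv:1701.03652.

\bibitem[KKM]{KKM} A. Korepanov, Z. Kosloff, I. Melbourne, \emph{Explicit
coupling argument for nonuniformly hyperbolic transformations},
arXiv:1602.03795.

\bibitem[LM]{LM} C. Liverani, M. Martens, \emph{Convergence to equilibrium for
intermittent symplectic maps}, Comm. Math. Phys. \textbf{260} (2005),
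527--556; arXiv:math/0503022.

\bibitem[LSV]{LSV} C. Liverani, B. Saussol, S. Vaienti, \emph{A probabilistic
approach to intermittency}, Ergodic Theory Dynam. Systems \textbf{19} (1999),
671--685.

\bibitem[Ma]{Ma} R. Markarian, \emph{Billiards with polynomial decay of
correlations}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 177--197.

\bibitem[Nu]{Nu} E. Nummelin, \emph{A splitting technique for Harris recurrent
Markov chains}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 309--318.

\bibitem[Sa]{Sa} O. Sarig, \emph{Subexponential decay of correlations}, Invent.
Math. \textbf{150} (2002), 629--653.

\bibitem[St]{St} M. Stenlund, \emph{Non-stationary compositions of Anosov
diffeomorphisms}, arXiv:1112.3065.

\bibitem[Yo]{Yo} L.-S. Young, \emph{Recurrence times and rates of mixing},
Israel J. Math. \textbf{110} (1999), 153--188.

\bibitem[Za]{Za} G. M. Zaslavsky, \emph{Chaos, fractional kinetics, and
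anomalous transport}, Phys. Rep. \textbf{371} (2002), 461--580.

\end{thebibliography}

\end{document}
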